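\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\newtheorem{Satz}{Theorem}[section]
\newtheorem{Lem}[Satz]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Satz]{Definition}
\newtheorem{Bem}[Satz]{Remark}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\mk}{M_k^{(2)}}
\newcommand{\maass}{M_k^{\mathsf{Maass}}}
\newcommand{\Spez}{\mathsf{Spez}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\kz}{\lfloor k/10\rfloor}

\begin{document}
\begin{center}
{\Large\bf The Maass Spezialschar And\\[1mm] Commuting Hecke Operators}
\end{center}
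\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Heim characterized the Maass Spezialschar as the space of Siegel modular forms of degree two on which two actions of the elliptic Hecke algebra agree. We show that this follows from the commutativity of the Hecke algebra. No product of Hecke operators is evaluated, and no reduction to primes is made. We also give short proofs of Heim's embedding of $\mk$ into $\bigoplus_{\nu=0}^{\kz}\Sym^2M_{k+2\nu}$ and of his description of the Spezialschar inside this sum. They do not involve the cusp form of weight $10$.
\end{abstract}

\section*{Introduction}

The Spezialschar goes back to the work of Maass \cite{Ma79} on the Saito--Kurokawa conjecture. Let $k\ge0$ be even. A form $F$ in the space $\mk$ of Siegel modular forms of degree two and weight $k$ belongs to the Maass Spezialschar $\maass$ if its Fourier coefficients obey
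\begin{equation}\label{maass}
A(n,r,m)=\sum_{a\mid(n,r,m)}a^{k-1}A\Bigl(\frac{nm}{a^2},\frac ra,1\Bigr)
\end{equation}
for every positive semidefinite form $[n,r,m]\neq0$.

Heim \cite{He10} found a description in which no Fourier coefficients occur. Let $\cH$ be the Hecke algebra of the pair $(SL_2(\Z),GL_2^+(\Q))$. Through the two factors of $SL_2\times SL_2\subset Sp_2$, each $T\in\cH$ gives two operators $T\up=\widetilde T\times1_2$ and $T\dn=1_2\times\widetilde T$ (see Section \ref{actions}). Put $\Join_T\,=T\up-T\dn$ and
\[
\Spez(\mk)=\bigl\{F\in\mk : F|\!\Join_T\,=0\text{ for all }T\in\cH\bigr\}.
\]
Our first aim is a new proof of the main theorem of \cite{He10}.

\begin{Satz}[Heim]\label{main}
For every even $k\ge0$,
\[
\boxed{\Spez(\mk)=\maass.}
\]
\end{Satz}

An example shows what has to be done. For a prime $p$ and $T=T(p)$ the equation $F|\!\Join_T\,=0$ reads
\begin{equation}\label{prel}
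A(pn,r,m)+p^{k-1}A\bigl(\tfrac np,\tfrac rp,m\bigr)
=A(n,r,pm)+p^{k-1}A\bigl(n,\tfrac rp,\tfrac mp\bigr).
\end{equation}
For $m=1$ this is one of the relations (\ref{maass}). The work lies in getting from $m=1$ to all $m$.

The original proof uses differential operators, divisibility by Igusa's cusp form of weight $10$, and multiplicity one. Three more direct proofs have appeared since, each in a more general setting. Heim and Murase \cite{HM10} compare (\ref{maass}) with (\ref{prel}) by an induction with several cases. Heim and Krieg \cite[Lemma 1, Corollary 1]{HK17} use a shorter induction on the exponent of $p$, put the primes together, and appeal to the fact that the $T(l)$ are polynomials in the $T(p)$. Closest to the present paper is \cite{He16}. There all Fourier--Jacobi coefficients of $F|T(l)\up$ and $F|T(l)\dn$ are computed. They are then matched by the formula
\begin{equation}\label{product}
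T(l)\,T(m)=\sum_{d\mid(l,m)}d\;T(d,d)\,T(lm/d^2),
\end{equation}
which is first transferred to the Hecke algebra of the Jacobi group.

We obtain the easy inclusion $\Spez(\mk)\subset\maass$ as in \cite{He16}, from the first Fourier--Jacobi coefficient. What is new is that the converse needs no further calculation. The $m$-th coefficient of $F|\!\Join_T$ becomes a first coefficient when $T(m)\dn$ is applied, and it is then seen to vanish by reordering operators. The Maass relations are applied to the product $T\,T(m)$ without expanding it. Thus the single line (\ref{chain}) below replaces both (\ref{product}) and the inductions. The model for this step is Hecke's identity $a_1(f|T_m)=a_m(f)$ for elliptic modular forms.

Our second aim concerns the two theorems from which Theorem \ref{main} was deduced in \cite{He10}. We do not need them for that purpose, but they too have short proofs. Let $\cD_{2\nu}$ be the ultraspherical operators recalled in Section \ref{taylor}, and let $\D_k=\bigoplus_{\nu=0}^{\kz}\cD_{2\nu}$. Call an element of $\Sym^2M_w$ \emph{diagonal} if it has the form $\sum_j\alpha_j\,f_j\otimes f_j$, where $(f_j)$ is the Hecke eigenbasis of $M_w$.

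\begin{Satz}[Heim]\label{embedding}
The map $\D_k$ is an injection
\[
\mk\hookrightarrow\Sym^2M_k\oplus\Sym^2S_{k+2}\oplus\dots\oplus\Sym^2S_{k+2\kz}.
\]
The component $\cD_0F$ lies in $\Sym^2S_k$ exactly when $F$ is a cusp form.
\end{Satz}

\begin{Satz}[Heim]\label{diagonal}
A form $F\in\mk$ lies in $\maass$ if and only if all components of $\D_kF$ are diagonal. It is a cusp form in $\maass$ if and only if they are all diagonal and cuspidal.
\end{Satz}

We derive both from the estimate which Aoki \cite{Ao00} used in his proof of Igusa's structure theorem. This gives the proof without the cusp form of weight $10$ that is asked for in \cite[Remark 2.7]{He10}. The supplement in \cite[\S4]{He10} on the subalgebra generated by the $T(p^2)$ is not considered here.

\subsection*{Notation}

We put $\Gamma=SL_2(\Z)$. The spaces of modular forms and cusp forms of weight $w$ for $\Gamma$ are $M_w$ and $S_w$. A point $\left(\begin{smallmatrix}\tau&z\\z&\ttau\end{smallmatrix}\right)$ of the Siegel half-space $\HH_2$ is written $(\tau,z,\ttau)$, and $q=e^{2\pi i\tau}$, $\xi=e^{2\pi iz}$, $\tq=e^{2\pi i\ttau}$. For $F\in\mk$ we write
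\[
F=\sum_{n,r,m}A(n,r,m)\,q^n\xi^r\tq^m=\sum_{m\ge0}F_m(\tau,z)\,\tq^m,
\]
where $A(n,r,m)=0$ unless $[n,r,m]$ is integral and positive semidefinite. Since $k$ is even,
\begin{equation}\label{swap}
F(\tau,z,\ttau)=F(\ttau,z,\tau),\qquad A(n,r,m)=A(m,r,n).
\end{equation}
The slash operator of $Sp_2(\R)$ in weight $k$ is $|_k$. In the standard embedding $(g,h)\mapsto g\times h$ of $SL_2\times SL_2$ into $Sp_2$, the first factor belongs to $\tau$ and the second to $\ttau$. Operators act from the right.

\section{Two Actions Of The Hecke Algebra}\label{actions}

Let $\cM$ be the space of holomorphic functions $G$ on $\HH_2$ with $G|_k\gamma=G$ for all $\gamma\in\Gamma\times\Gamma$. It contains $\mk$. Each $G\in\cM$ has period $1$ in $\ttau$, and so has an expansion $G=\sum_{m\in\Z}G_m(\tau,z)\,\tq^m$.

\begin{Def}
For $g\in GL_2^+(\Q)$ let $\tilde g=(\det g)^{-1/2}g$. For $G\in\cM$ and $T=\sum_ic_i\,\Gamma g_i\in\cH$ put
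\[
G|T\up=\sum_ic_i\,G|_k(\tilde g_i\times1_2),\qquad
G|T\dn=\sum_ic_i\,G|_k(1_2\times\tilde g_i).
\]
\end{Def}

The maps $g\mapsto\tilde g\times1_2$ and $g\mapsto1_2\times\tilde g$ are homomorphisms with commuting images. So by the definition of the product in $\cH$ \cite[\S2.7]{Mi89} we get two commuting actions of $\cH$ on $\cM$.

We use two standard facts. Both come from the theorem on elementary divisors, by which every double coset is a positive scalar multiple of some $P(l)=\Gamma\left(\begin{smallmatrix}1&0\\0&l\end{smallmatrix}\right)\Gamma$ with an integer $l\ge1$.

\begin{itemize}
\item[(H1)] \emph{$\cH$ is commutative.} Indeed, transposition reverses products and fixes every double coset \cite[Proposition 3.8]{Sh71}.
\item[(H2)] \emph{Let $T(l)\in\cH$ be given by the integral matrices of determinant $l$. Every $T\in\cH$ acts as a linear combination of the $T(l)$, the same one in both actions.} Indeed, positive scalars act trivially. So $T(l)$ acts as $\sum_{d^2\mid l}P(l/d^2)$, and this triangular system can be solved for the $P(l)$.
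\end{itemize}

The cosets in $T(l)$ are represented by the matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=l$ and $0\le b<d$. Sums over $a,b,d$ will run over this set. As in \cite[\S4]{EZ85} we put
\[
(\Phi|V_l)(\tau,z)=l^{k-1}\sum_{a,b,d}d^{-k}\,\Phi\Bigl(\frac{a\tau+b}d,az\Bigr).
\]
If $\Phi=\sum c(n,r)q^n\xi^r$, the sum over $b$ keeps only the terms with $d\mid n$, and we get
\begin{equation}\label{V}
\Phi|V_l=\sum_{n,r}\ \sum_{a\mid(n,r,l)}a^{k-1}c\Bigl(\frac{nl}{a^2},\frac ra\Bigr)q^n\xi^r.
\end{equation}

\begin{Lem}\label{first}
For $G\in\cM$ and $l\ge1$ we have
\begin{align*}
\text{\rm(a)}\quad (G|T(l)\up)_1(\tau,z)&=l^{1-k/2}\,(G_1|V_l)(\tau,z/\sqrt l),\\
\text{\rm(b)}\quad (G|T(l)\dn)_1(\tau,z)&=l^{1-k/2}\,G_l(\tau,z/\sqrt l).
\end{align*}
\end{Lem}

\begin{proof}
By definition
\begin{align}
G|T(l)\up&=l^{k/2}\sum_{a,b,d}d^{-k}\,G\Bigl(\frac{a\tau+b}d,\frac{az}{\sqrt l},\ttau\Bigr),\label{up}\\
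G|T(l)\dn&=l^{k/2}\sum_{a,b,d}d^{-k}\,G\Bigl(\tau,\frac{az}{\sqrt l},\frac{a\ttau+b}d\Bigr).\label{down}
\end{align}
The coefficient of $\tq$ in (\ref{up}) gives (a). Summing over $b$ turns (\ref{down}) into
\[
l^{k/2}\sum_{ad=l}d^{1-k}\sum_{j\in\Z}G_{dj}(\tau,az/\sqrt l)\,\tq^{aj}.
\]
Only $a=j=1$ contributes to the coefficient of $\tq$, which gives (b).
\end{proof}

\section{The Spezialschar}\label{spez}

For $G,G'\in\cM$ write $G\equiv G'$ if $G_1=G'_1$. By Lemma \ref{first}(a) and (H2), this relation is preserved by every operator $T\up$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in\mk$. By (\ref{swap}), the Maass relation for $[n,0,0]$ is the same as that for $[0,0,n]$, so we may take $m\ge1$ in (\ref{maass}). Then (\ref{V}) shows that
\begin{equation}\label{lift}
F\in\maass\iff F_1|V_l=F_l\quad\text{for all }l\ge1.
\end{equation}
By Lemma \ref{first} and (H2) this means
\begin{equation}\label{weak}
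F\in\maass\iff F|T\up\equiv F|T\dn\quad\text{for all }T\in\cH.
\end{equation}
In particular $\Spez(\mk)\subset\maass$.

Conversely, let $F\in\maass$, $T\in\cH$ and $G=F|T\up-F|T\dn$. Let $S\in\cH$. We use (H1) and apply (\ref{weak}) first to $S$ and then to $TS$:
\begin{equation}\label{chain}
\boxed{F|T\up S\dn=F|S\dn T\up\equiv F|S\up T\up=F|(TS)\up\equiv F|T\dn S\dn.}
\end{equation}
So $G|S\dn\equiv0$. For $S=T(m)$, Lemma \ref{first}(b) gives $G_m=0$ for all $m\ge1$.

By (\ref{up}), (\ref{down}) and (H2), no negative power of $\tq$ occurs in $G$. Hence $G$ does not depend on $\ttau$. The same formulas together with (\ref{swap}) show that $G$ vanishes where $\ttau=\tau$. Therefore $G$ vanishes on the open subset $\operatorname{Im}\tau>|\operatorname{Im}z|$ of $\HH_2$, and so $G=0$.
\end{proof}

\begin{Bem}
The proof also works for odd $k$. The equation $A(n,0,0)=A(0,0,n)$ holds in every weight. The full symmetry (\ref{swap}) was used only for $F\in\maass$, where it can be read off from (\ref{maass}).
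\end{Bem}

\section{Taylor Coefficients And The Diagonal}\label{taylor}

We turn to Theorems \ref{embedding} and \ref{diagonal}. In weight $0$ all forms are constant, $\D_0$ is the restriction to $z=0$, and there is nothing to prove. So let $k\ge2$ be even.

\subsection{Basics on Jacobi forms}

Let $J_{k,m}$ be the space of Jacobi forms of weight $k$ and index $m$, with $J_{k,0}=M_k$. Put
\[
p_{2\nu}(x,y)=\sum_{\mu=0}^{\nu}(-1)^\mu\frac{(2\nu)!}{\mu!\,(2\nu-2\mu)!}\,
\frac{(k+2\nu-\mu-2)!}{(k+\nu-2)!}\,x^{2\nu-2\mu}y^\mu.
\]
For $\Phi=\sum c(n,r)q^n\xi^r\in J_{k,m}$ and $F\in\mk$, the operators of \cite{EZ85} and \cite{He10} are
\[
\cD_{2\nu}\Phi=\sum_{n,r}p_{2\nu}(r,nm)\,c(n,r)\,q^n,\qquad
\cD_{2\nu}F=\sum_{m\ge0}(\cD_{2\nu}F_m)\,\tq^m.
\]
We quote three results from \cite{EZ85}.

\begin{itemize}
\item[(J1)] $F_m\in J_{k,m}$, and $V_l$ maps $J_{k,1}$ to $J_{k,l}$ (Theorems 6.1 and 4.1).
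\item[(J2)] $\cD_{2\nu}$ maps $J_{k,m}$ to $M_{k+2\nu}$ (Theorem 3.1).
\item[(J3)] For $\Phi\in J_{k,m}$ and fixed $\tau$, the function $z\mapsto\Phi(\tau,z)$ either vanishes identically or has exactly $2m$ zeros modulo $\Z\tau+\Z$, counted with multiplicity (Theorem 1.2).
\end{itemize}

The argument for the next lemma is Aoki's \cite{Ao00}. It matters for us that the $\Psi_m$ are not assumed to come from a Siegel modular form.

\begin{Lem}\label{aoki}
For $m\ge0$ let $\Psi_m=\sum_{n,r}c(n,r,m)q^n\xi^r\in J_{k,m}$, and suppose that $c(n,r,m)=c(m,r,n)$ for all $n,m\ge0$ and all $r$. If $\cD_{2\nu}\Psi_m=0$ for all $m$ and all $\nu\le k/10$, then every $\Psi_m$ is zero.
\end{Lem}

\begin{proof}
Otherwise let $m$ be minimal with $\Psi_m\neq0$. As $k$ is even, $\Psi_m$ is even in $z$, say
\[
\Psi_m=\chi(\tau)z^{2\nu}+O(z^{2\nu+2}),\qquad\chi\neq0.
\]
By (J3) we have $\nu\le m$. The sums $\sum_rr^{2j}c(n,r,m)$ vanish for $j<\nu$. So only the term $\mu=0$ of $p_{2\nu}$ contributes to $\cD_{2\nu}\Psi_m\in M_{k+2\nu}$, which is therefore a non-zero multiple of $\chi$. This form is $O(q^m)$, because $c(n,r,m)=c(m,r,n)=0$ for $n<m$. The valence formula gives
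\[
12m\le k+2\nu\le k+2m.
\]
Hence $\nu\le m\le k/10$, and $\cD_{2\nu}\Psi_m\ne0$ contradicts the hypothesis.
\end{proof}

\subsection{The embedding}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $w=k+2\nu$ and let $(f_i)$ be a basis of $M_w$. By (J1) and (J2) we have $\cD_{2\nu}F=\sum_if_i(\tau)g_i(\ttau)$ with power series $g_i$ in $\tq$. By (\ref{swap}) this expression is symmetric in $\tau$ and $\ttau$, so its coefficient of each $q^n$ lies in $M_w$. The $g_i$ are linear combinations of these coefficients, since the $f_i$ are linearly independent. Hence $\cD_{2\nu}F\in\Sym^2M_w$.

Such a tensor lies in $\Sym^2S_w$ exactly when its coefficient of $q^0$ vanishes. Here that coefficient is $p_{2\nu}(0,0)\sum_mA(0,0,m)\,\tq^m$. It is zero for $\nu>0$, and for $\nu=0$ it is zero exactly when $F$ is a cusp form. Injectivity is Lemma \ref{aoki} with $\Psi_m=F_m$.
\end{proof}

\subsection{The diagonal}

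\begin{proof}[Proof of Theorem \ref{diagonal}]
Let $w=k+2\nu$, and let $T_l$ be the classical Hecke operator on $M_w$. Normalize the eigenbasis $(f_j)$ so that for $l\ge1$ the coefficient of $q^l$ in $f_j$ is its eigenvalue $\lambda_j(l)$ under $T_l$. For
$h=\sum_{i,j}\alpha_{ij}f_i(\tau)f_j(\ttau)=\sum_lh_l(\tau)\,\tq^l$
we have
\[
h_l-h_1|T_l=\sum_{i\neq j}\alpha_{ij}\bigl(\lambda_j(l)-\lambda_i(l)\bigr)f_i\qquad(l\ge1).
\]
The sequences $(\lambda_j(l))_{l\ge1}$ are linearly independent, because $M_w$ contains no non-zero constant. So $h$ is diagonal if and only if $h_l=h_1|T_l$ for all $l\ge1$.

Put $\Psi_l=F_l-F_1|V_l\in J_{k,l}$ for $l\ge1$. From (\ref{V}) and $p_{2\nu}(ax,a^2y)=a^{2\nu}p_{2\nu}(x,y)$ we get $\cD_{2\nu}(F_1|V_l)=(\cD_{2\nu}F_1)|T_l$. Therefore
\begin{equation}\label{defect}
\cD_{2\nu}F\text{ is diagonal}\iff\cD_{2\nu}\Psi_l=0\quad\text{for all }l\ge1.
\end{equation}
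If $F\in\maass$, then all $\Psi_l$ vanish by (\ref{lift}), and every $\cD_{2\nu}F$ is diagonal.

Conversely, let $\cD_{2\nu}F$ be diagonal for all $\nu\le k/10$, and put $\Psi_0=0$. For $l\ge1$ the coefficient $c(n,r,l)$ of $\Psi_l$ is the difference of the two sides of (\ref{maass}) at $[n,r,l]$. So $c(n,r,l)=c(l,r,n)$ for $n,l\ge1$. This symmetry extends to $n=0$: the coefficient $c(0,r,l)$ vanishes for $r\neq0$, and $c(0,0,l)$ is the constant term of $\cD_0\Psi_l=0$. By (\ref{defect}) and Lemma \ref{aoki} all $\Psi_l$ vanish, so $F\in\maass$ by (\ref{lift}).

The statement on cusp forms now follows from Theorem \ref{embedding}.
\end{proof}

\end{document}
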